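# Simpson's Paradox without the Confounder: Identification and Rates for Latent Mixture Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** A regression that pools hidden groups can have the opposite sign to the regression within every group. We show that the within-group relationship can be recovered from the pooled data alone. The groups are finite in number, the response within each group is a regression function plus an independent error, and the covariate is continuously distributed. The number of groups is unknown, each group has its own unspecified error law, and membership may depend on the covariate in any way. No labels, instruments or proxies are used. For linear regressions, the joint law of the covariate, the slope and the error is identified. A minimum-distance procedure gives a homogeneity test and confidence sets that are valid at every sample size. It estimates the slopes at rate $n^{-1/2}$ under a linear-independence condition that is automatic when the slopes are distinct. A continuous dose–response curve shared by the groups is also identified. Under a similar condition, it is estimated at the optimal rate for unconfounded nonparametric regression. For a common slope and $K$ groups, we drop the linear-independence condition and prove that the minimax rate is polynomial, with exponent between $1/\{8K(K^2+1)\}$ and $1/(4K-2)$. With countably many groups, identification fails completely.

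## 1 Introduction

Suppose a population consists of groups that differ both in their exposure and in their baseline outcome. The pooled association between exposure and outcome may then reverse the association within each group. This is Simpson's paradox (Blyth, 1972). The usual remedy is to stratify, which requires the grouping variable to be recorded. When it is not, one normally needs an instrument, a proxy or a parametric model.

Shi, Jin and Teo (2026) detect latent heterogeneity from the gap between two competing stochastic gradient iterates. Their test needs neither labels nor the number of groups, but three limitations remain. Its power is proved assuming that the iterates concentrate and that the within-group noise scale can be estimated. Its calibration is asymptotic, and their audit finds null rejection rates of 30% to 59% at a nominal 5% when a small sample is reused. Finally, a reversal can be confirmed only if the confounder is among the recorded variables. The last point raises the main question of this paper: do the pooled data determine what happens within the groups?

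### 1.1 Our Approach

Let $Z=\pm1$ be a hidden fair coin, and let
$$X=Z+N(0,1),\qquad Y=-X+3Z+\varepsilon,$$
where $\varepsilon$ is independent noise with an unknown law. The pooled slope is $1/2$, while both within-group slopes are $-1$.

Consider the conditional laws of $Y-bX$ given $X=x$. When $b=-1$, they are all mixtures of the same two distributions, so they span a two-dimensional space. For any other $b$, they are also translated by an amount that varies continuously with $x$. A determinant argument shows that the translated laws cannot lie in any finite-dimensional space. The true slope is therefore the only one at which the rank is finite.

The argument does not use the error laws or the membership probabilities. It extends to unequal slopes and to nonlinear curves, and its quantitative versions give convergence rates.

### 1.2 Contributions

First, we prove identification with any finite, unknown number of groups, arbitrary group-specific error laws and arbitrary covariate-dependent membership (Theorem 1). Groups may share a regression function, as they do in the classical paradox. In causal terms, a finite-valued hidden confounder does not prevent identification of the additive effect of a continuous treatment. The number of groups must be finite, and our condition on the design in the linear case is necessary (Proposition 2).

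Second, we show that hiding the groups does not change the convergence rate at regular distributions. Slopes are estimated at rate $n^{-1/2}$ with no moment or smoothness assumptions (Theorem 2). A Hölder dose–response curve is estimated at Stone's optimal sup-norm rate (Theorem 3). Neither estimator needs the number of groups. We also obtain a finite-sample homogeneity test and a certificate of sign reversal that uses no observed confounder (Proposition 1).

Third, we bound the worst-case cost of the hidden confounder (Theorem 4). For a common slope, the minimax rate is polynomial in $n$ for every $K$, and its exponent must decrease with $K$. We do not determine the exact exponent.

**Literature Review.** The closest earlier result is that of Kitamura and Laage (2018), who allow unrestricted membership probabilities for two groups with non-parallel regression functions. Section S1 discusses this and other related work.

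**Organization and Notation.** Section 2 states the model, Section 3 the main results, and Section 4 their limits and extensions. Section 5 concludes. All proofs are in the Supplementary Material. We write $[K]=\{1,\dots,K\}$, $|\cdot|$ for the Euclidean norm, and $\gamma_k$ for the standard Gaussian law on $\mathbb R^k$. The characteristic function of a law $Q$ on $\mathbb R^d\times\mathbb R$ is $\psi_Q(\xi,s)$. The orthogonal projection onto the complement of a subspace $W$ is $\Pi_W^\perp$. Constants $c,C>0$ may change from line to line.

## 2 Problem Setup

We observe $n$ independent copies of $(X,Y)\in\mathbb R^d\times\mathbb R$, with law $P$ and empirical law $P_n$. The model is
$$Y=f_Z(X)+U,\qquad Z\in[K],\qquad U\perp X\mid Z, \tag{1}$$
where $Z$ and $U$ are unobserved and every group has positive probability. Let $\pi_z(x)=\Pr(Z=z\mid X=x)$. Let $F_z$ be the law of $U$ given $Z=z$, with characteristic function $\varphi_z$. Intercepts are part of $F_z$. Model (1) is equivalent to
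$$\mathbb E[e^{isY}\mid X=x]=\sum_{z=1}^K\pi_z(x)\,\varphi_z(s)\,e^{isf_z(x)}. \tag{2}$$

We call $(f_z,F_z,\pi_z)_{z\in[K]}$ a *representation* of $P$. It is *linear* if $f_z(x)=\beta_z^\top x$, and it has a *common curve* if all $f_z$ are equal. Let $\mathcal M_k$ be the set of laws that have a linear representation with at most $k$ groups. The homogeneity hypothesis is $H_0:P\in\mathcal M_1$. The alternative of Shi, Jin and Teo is the linear case in which the $F_z$ are equal and symmetric and at least two slopes differ.

If $Y(x)=f_Z(x)+U$ is the potential outcome at exposure $x$, then (1) says that adjusting for $Z$ would remove all confounding.

For a linear representation, write $\mathcal Z_b=\{z:\beta_z=b\}$.

**Assumption 1.** (a) The law $P_X$ of $X$ gives no mass to any affine hyperplane.

(b) For each slope $b$, the functions $\{\varphi_z(s),\,s\varphi_z(s):z\in\mathcal Z_b\}$ are linearly independent. The functions $\{\pi_z(x),\,x_j\pi_z(x):z\in\mathcal Z_b,\ j\in[d]\}$ are linearly independent modulo $P_X$-null functions.

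Part (a) holds whenever $X$ has a density. It excludes binary covariates. Part (b) is used only for the root-$n$ rate, and it follows from (a) when the slopes are distinct. It also holds in the classical setting of the paradox, where groups with a common slope have shifted copies of one error law and Gaussian covariates with distinct means. Indeed, functions of the form polynomial times $e^{isa}$ with distinct $a$ are linearly independent on any interval, and so are polynomial multiples of distinct Gaussian densities.

## 3 Theoretical Results

We begin with identification. The two representations being compared may have different numbers of groups.

**Theorem 1.**

*(i) Under Assumption 1(a), all linear representations of $P$ induce the same joint law of $(X,\beta_Z,U)$.*

*(ii) Suppose the support of $P_X$ is connected. If two representations of $P$ have continuous common curves $f$ and $f'$, then $f-f'$ is constant on that support.*

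Part (i) identifies the slopes, the population share of each slope, and the average effect $\mathbb E\beta_Z$. It also identifies the law of every potential outcome $Y(x)$. Part (ii) identifies all contrasts $f(x)-f(x')$ on the support. Neither part requires overlap between the groups or any condition on the error laws.

For inference we use the Gaussian-kernel distance
$$D(P,Q)^2=\int|\psi_P-\psi_Q|^2\,d\gamma_{d+1},$$
with threshold $r_n=\{1+\sqrt{2\log(1/\alpha)}\}/\sqrt n$ at level $\alpha$.

**Algorithm 1 (Detection and recovery).**

1. For each $k$, let $\mathcal C_k$ be the set of linear representations, with at most $k$ groups, of laws $Q$ satisfying $D(P_n,Q)\le r_n$.
2. Set $\hat K=\min\{k:\mathcal C_k\ne\emptyset\}$. Reject $H_0$ if $\hat K>1$.
3. Choose $\hat Q\in\mathcal M_{\hat K}$ whose distance to $P_n$ is within $1/n$ of the infimum. Return a linear representation of $\hat Q$ with at most $\hat K$ groups.

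**Proposition 1.** *Let $P\in\mathcal M_k$, and let $K^*$ be the least number of groups in a linear representation of $P$.*

*(i) For every $n$, with probability at least $1-\alpha$, the set $\mathcal C_k$ contains every linear representation of $P$ with at most $k$ groups. Hence $\Pr(\hat K>K^*)\le\alpha$, and the test has level $\alpha$.*

*(ii) Suppose Assumption 1(a) holds and $r_n\to0$. Then $\Pr(\hat K\ge K^*)\to1$. The laws of $(X,\beta_Z,U)$ converge weakly to the true law, uniformly over $\mathcal C_k$, in probability. If two slopes differ, the power of the test tends to one.*

Proposition 1 gives a way to verify a reversal without the confounder. Suppose the pooled coefficient of the first covariate is positive, and let $k$ be any upper bound on the number of groups. Report a reversal if $\mathcal C_k$ is nonempty and all its members satisfy $\Pr(\beta_{Z,1}<0)>1/2$. A false report has probability at most $\alpha$ at every sample size. The reported property is open in the weak topology, so a true reversal is reported with probability tending to one if $\alpha\to0$ and $r_n\to0$. We use population shares because the number of strata changes when a group is split into identical copies.

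The next result gives the parametric rate, although every $\pi_z$ and $F_z$ is an infinite-dimensional nuisance parameter.

**Theorem 2.** *Let $P$ have a linear representation with $K$ groups satisfying Assumption 1. Then $K^*=K$, and there are constants $c,C>0$, depending on $P$, with the following property. If $D(P,Q)\le c$, then any linear representation of $Q$ with at most $K$ groups has exactly $K$ groups, and after relabeling its slopes satisfy*
$$\max_z|\beta_z'-\beta_z|\le C\,D(P,Q). \tag{3}$$
*Consequently, if $\alpha\to0$ and $r_n\to0$, Algorithm 1 satisfies $\Pr(\hat K=K)\to1$ and, after relabeling,*
$$\max_z|\hat\beta_z-\beta_z|=O_p(n^{-1/2}).$$

For fixed $\alpha$, inequality (3) also shows that the slopes in $\mathcal C_K$ lie within $O_p(n^{-1/2})$ of the truth. This is the order attained by least squares when $Z$ is observed.

### 3.1 Nonparametric Dose–Response Curves

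Fix $a>0$ and $M>0$, and put $m=\lceil a\rceil-1$. Let $\mathcal H$ consist of the functions on $[0,1]^d$ that vanish at $0$, have derivatives up to order $m$ bounded by $M$, and have $(a-m)$-Hölder derivatives of order $m$ with constant $M$.

**Assumption 2.** Model (1) holds with a common curve $f\in\mathcal H$. The covariate has a density on $[0,1]^d$ that is bounded above and away from zero. The functions $\pi_z$ are continuous and linearly independent. The $2K$ functions $\varphi_z(s)$ and $s\varphi_z(s)$ are linearly independent.

Let $\epsilon_n=(\log n/n)^{a/(2a+d)}$. Partition $[0,1]^d$ into cubes $B$ of side $h\asymp(\log n/n)^{1/(2a+d)}$. Let $\mathbb L$ be the complex Hilbert space $L^2(\gamma_1)$, and let $e(y)\in\mathbb L$ be the function $s\mapsto e^{isy}$. For $g\in\mathcal H$ and a finite-dimensional subspace $W\subset\mathbb L$, define
$$T_n(g,W)=\max_B\,\sup_q\ h^{-d}\,\Big\|\Pi_W^\perp\,P_n\big[q(X)\mathbf 1_B(X)\,e(Y-g(X))\big]\Big\|. \tag{4}$$
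Here $q$ ranges over real polynomials of degree at most $m$ with $\sup_B|q|\le1$. The criterion measures how far the local residual laws are from one fixed space.

Let $\tilde K$ be the least $k$ for which the infimum of $T_n(g,W)$ over $g\in\mathcal H$ and $\dim W\le k$ is at most $\epsilon_n\log n$. Choose $(\hat f,\hat W)$ to attain this infimum within $\epsilon_n$ at $k=\tilde K$.

**Theorem 3.** *Under Assumption 2, $\Pr(\tilde K=K)\to1$ and*
$$\|\hat f-f\|_\infty=O_p\big\{(\log n/n)^{a/(2a+d)}\big\}.$$
*Both statements hold uniformly over $f\in\mathcal H$ for fixed $P_X$, $(\pi_z)$ and $(F_z)$.*

The rate cannot be improved. When $F_z=N(\mu_z,1)$, revealing $Z$ and the $\mu_z$ gives ordinary Gaussian regression, whose minimax sup-norm rate is $\epsilon_n$ (Stone, 1982). The membership probabilities need only be continuous, however smooth $f$ is.

### 3.2 Uniform Rates without Regularity

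The constants in Theorems 2 and 3 depend on the hidden structure. We now allow the groups to be arbitrarily rare or similar. Let $\mathcal P(K,M)$ be the set of laws having a linear representation with at most $K$ groups and a common slope $\beta$, such that:

- $|\beta|\le M$, $\mathbb E|X|\le M$, and $\mathbb E(|U|\mid Z=z)\le M$ for all $z$;
- $v^\top X$ has a density bounded by $M$ for every unit vector $v$.

**Theorem 4.** *For $M\ge2\sqrt d$ there are $c,C>0$, depending only on $(K,M,d)$, such that for all $n$,*
$$c\,n^{-1/(4K-2)}\ \le\ \inf_{\hat\beta}\ \sup_{P\in\mathcal P(K,M)}\mathbb E|\hat\beta-\beta|\ \le\ C\,n^{-1/\{8K(K^2+1)\}}.$$
*The upper bound is attained by minimizing $D(P_n,Q)$, within $1/n$, over laws with at most $K$ groups and a common slope of norm at most $M$.*

Thus the worst-case rate is polynomial even though the error laws are unknown and arbitrarily smooth. The lower bound already holds for Gaussian errors. It shows that the root-$n$ rate cannot hold uniformly when $K\ge2$.

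## 4 Extensions and Robustness

### 4.1 Necessity of the Conditions

**Proposition 2.**

*(i) If $P$ has a continuous density, then for every $b\in\mathbb R^d$ it has a representation with countably many groups, all of slope $b$.*

*(ii) If $P\in\mathcal M_K$ and $P_X$ gives positive mass to a hyperplane, then $P$ has two linear representations with different laws of $\beta_Z$.*

Finiteness of the confounder is therefore an assumption with real content, and Assumption 1(a) is exactly the condition needed in Theorem 1(i).

### 4.2 Group-Specific Nonlinear Curves

**Proposition 3.** *Let $X$ have a density and take values in a connected open set $\mathcal O$, and fix $x_0\in\mathcal O$. All representations whose curves are real-analytic on $\mathcal O$ and vanish at $x_0$ induce the same joint law of $(X,f_Z,U)$.*

The curves may cross, and several groups may share one curve.

### 4.3 Robustness to Misspecification

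**Corollary 1.** *Let $P$ satisfy the conditions of Theorem 2, and let the data come from a law within total variation distance $\varepsilon$ of $P$. If $\varepsilon$ is small enough, Step 3 of Algorithm 1, run with $K$ groups, has slope error at most $C\varepsilon+O_p(n^{-1/2})$.*

## 5 Concluding Remarks

Finitely many hidden groups leave a finite-rank structure in the pooled data. That structure determines the within-group regressions. At regular distributions, it allows them to be estimated at the same rates as when the groups are observed.

Several questions remain. The exact exponent in Theorem 4 is open. We prove consistency, but no rate, for the population shares of the slopes. Our estimators solve nonconvex problems, and we make no claim about their running time or their performance in small samples. Finally, Algorithm 1 can reject $H_0$ for reasons other than unequal slopes, such as heteroskedasticity. Conclusions about slopes should be read from $\mathcal C_k$, and they rest on model (1).

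---

# Supplementary Material

## S1 Literature Review

### S1.1 Mixtures of Regressions

Most results relax either the error laws or the membership probabilities. With constant probabilities, Hunter and Young (2012) identify linear mixtures with a common unknown error density. Ma et al. (2021) allow group-specific densities when the slopes are distinct. Aragam and Yang (2023) treat nonparametric curves with constant probabilities and a point of separation. With covariate-dependent probabilities, Huang and Yao (2012) assume normal errors, and Oh, Lachos and Seo (2026) assume Gaussian scale mixtures.

Kitamura and Laage (2018) relax both. They use the fact that the covariate only shifts each component, which is also our source of identification. Their result for unrestricted probabilities concerns two components with non-parallel curves, and it relies on limits of Fourier or Laplace transforms. Our results allow any number of groups and parallel curves, need no tail conditions, and give optimal rates at regular distributions. They do not contain Kitamura and Laage's results on non-analytic group-specific curves.

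### S1.2 Hidden Confounding and Rank Methods

Miao, Geng and Tchetgen Tchetgen (2018) identify effects under hidden confounding from proxies. Saha, Bates and Shah (2026) approach a categorical confounder through mixture learning, and Jun and Zincenko (2026) derive bounds indexed by the number of latent types. The finite rank of a mixture of product laws is used by Janzing et al. (2011), Kasahara and Shimotsu (2014), and Henry, Kitamura and Salanié (2014). In our setting, that rank structure appears only after the unknown regression has been removed, and this is what identifies the regression.

Several of our tools are borrowed. Eliminating unknown weights by linear algebra is in the spirit of Bonhomme (2012). The distance $D$ is a maximum mean discrepancy (Gretton et al., 2012). Inverse inequalities for mixtures by linearization go back to Chen (1995). Our lower bound adapts the moment matching of Heinrich and Kahn (2018) and Wu and Yang (2020). Our choice of a minor in Theorem 4 follows the maximal-volume idea of Goreinov and Tyrtyshnikov (2001).

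## S2 Proofs for Results in Section 3

The proofs use Lemmas S1–S5, which are stated and proved in Section S4.

### S2.1 Proof of Theorem 1

(i) Mark the second representation with primes. For each slope $b$ occurring in either representation, put
$$H_b(s,x)=\sum_{z:\beta_z=b}\pi_z(x)\varphi_z(s)-\sum_{z:\beta_z'=b}\pi_z'(x)\varphi_z'(s).$$
By (2), $\sum_be^{isb^\top x}H_b(s,x)=0$ almost everywhere, for each $s$. By Assumption 1(a), $(b-b')^\top X$ has no atoms when $b\ne b'$.

Apply Lemma S1 with the rational numbers as frequencies. It gives $H_b(s,\cdot)=0$ almost everywhere on a countable dense set of $s$. By continuity, $H_b(\cdot,x)=0$ for almost every $x$. Hence the law of $(X,U)$ restricted to $\{\beta_Z=b\}$ is the same in both representations.

(ii) Let $V$ and $V'$ be the spans of the $\varphi_z$ and of the $\varphi_z'$. For almost every $x$, equation (2) gives
$$e^{is\{f(x)-f'(x)\}}\sum_z\pi_z(x)\varphi_z(s)=\sum_z\pi_z'(x)\varphi_z'(s)\quad\text{for all }s.$$
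Both sides equal one at $s=0$. By Lemma S2, $f(x)-f'(x)$ lies in a fixed closed discrete set. By continuity this holds on the whole support, and connectedness completes the proof. $\square$

### S2.2 Proof of Proposition 1

The quantity $D(P_n,P)$ is the norm of a centered average of independent unit vectors in a Hilbert space. Its mean is at most $n^{-1/2}$, and changing one observation changes it by at most $2/n$. McDiarmid's inequality gives $\Pr\{D(P_n,P)>r_n\}\le\alpha$, which proves (i).

For (ii), every law $Q$ represented in any $\mathcal C_j$ satisfies $D(P,Q)\le r_n+D(P_n,P)=o_p(1)$. By Lemma S3, $P$ is at positive distance from $\mathcal M_{K^*-1}$, so $\Pr(\hat K\ge K^*)\to1$.

Now take any sequence $Q_n\in\mathcal M_k$ with $D(P,Q_n)\to0$, with any representations having at most $k$ groups. By Lemma S3 and Theorem 1(i), every subsequence has a further subsequence along which the law of $(X,\beta_Z,U)$ converges to the true law. This gives the uniform convergence. If two slopes differ, Theorem 1(i) implies $K^*\ge2$. $\square$

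### S2.3 Proof of Theorem 2

**Step 1: Reduction to a convergent sequence.** By Theorem 1(i), the kernel $\sum_{z\in\mathcal Z_b}\pi_z(x)\varphi_z(s)$ is the same in every linear representation. By Assumption 1(b), it has rank $|\mathcal Z_b|$. Every linear representation therefore has at least $|\mathcal Z_b|$ groups of slope $b$, so $K^*=K$.

In a representation with $K$ groups, these counts are exact, and the kernel determines the spans of the $\varphi_z$ and of the $\pi_z$ in each class. Assumption 1(b) depends only on these spans. It therefore holds in every such representation.

Suppose the claim containing (3) fails along a sequence $Q_n$, with $D_n=D(P,Q_n)\to0$. We pass to subsequences without further comment. By Lemma S3, the representations of $Q_n$ have exactly $K$ groups and converge to a $K$-group representation of $P$. Take this limit as the reference representation. Then
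$$\beta_{z,n}\to\beta_z,\qquad \varphi_{z,n}\to\varphi_z\ \text{locally uniformly},\qquad D_n=o\Big(\sum_z|\beta_{z,n}-\beta_z|\Big),$$
and the last sum is positive.

**Step 2: Choice of frequencies.** Choose $R$ so large that the independence of the $\pi_z$ and $x_j\pi_z$ in each class holds modulo $\mu=P_X(\cdot\mid|X|\le R)$. Choose a finite set $\mathcal S_0\subset(-S,S)$ on which the $\varphi_z$ and $s\varphi_z$ are independent in each class. Small perturbations of $\mathcal S_0$ have the same property. Let $J=J(3K,R\max_z|\beta_z|,S)$ be the bound in Lemma S1.

At most $J$ values $s\in[-S,S]$ make the functions $\pi_z(x)e^{is\beta_z^\top x}$, $z\in[K]$, dependent modulo $\mu$. To see this, apply Lemma S1 to any finite set of such values, using the coefficients of the dependences as the functions of $s$.

Take $2J+1$ disjoint perturbations of $\mathcal S_0$ that avoid these values. Their union $\mathbf s=(s_1,\dots,s_L)$ has two properties.

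- **(F1)** After any $2J$ frequencies are deleted, the $\varphi_z$ and $s\varphi_z$ in each class are independent on the remaining frequencies.
- **(F2)** For each $l$, the functions $\pi_z(x)e^{is_l\beta_z^\top x}$, $z\in[K]$, are independent modulo $\mu$.

Both properties persist on a small closed box around $\mathbf s$, on which the coordinates remain distinct and in $[-S,S]$. Let $\eta_n$ be the function in Lemma S4 for the pair $(P,Q_n)$. Since $\int\eta_n^2\,d\gamma_1=D_n^2$, the box contains a point $\mathbf s_n$ with $\eta_n(s_{l,n})\le CD_n$ for all $l$. We may assume that $\mathbf s_n$ converges, and we now write $\mathbf s$ for its limit.

**Step 3: A moment restriction free of the weights.** Define
$$E_n(t)=\operatorname{diag}(e^{is_{l,n}t})_l,\qquad e_n(y)=(e^{is_{l,n}y})_l,\qquad \Phi_{z,n}=(\varphi_{z,n}(s_{l,n}))_l,$$
$$u_{z,n}(x)=E_n(\beta_{z,n}^\top x)\Phi_{z,n},\qquad \Omega_n(x)=u_{1,n}(x)\wedge\dots\wedge u_{K,n}(x).$$
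Denote the limits by $E,\Phi_z,u_z,\Omega$.

Under $Q_n$, equation (2) places $\mathbb E[e_n(Y)\mid X=x]$ in the span of the $u_{z,n}(x)$. Hence $e_n(Y)\wedge\Omega_n(X)$ has conditional mean zero under $Q_n$. Each of its coordinates is a bounded linear combination of boundedly many terms $e^{i(\zeta^\top X+s_{l,n}Y)}$ with $\zeta$ bounded. With $\chi$ as in Lemma S4, it follows that for every fixed $\xi\in\mathbb R^d$,
$$\mathbb E_P\big[e_n(Y)\wedge\Omega_n(X)\,\chi(X)e^{i\xi^\top X}\big]=O(D_n). \tag{S1}$$

**Step 4: Linearization.** Let $V_{b,n}\subset\mathbb C^L$ be spanned by the true vectors $(\varphi_z(s_{l,n}))_l$, $z\in\mathcal Z_b$. Let $V_b$ be its limit. For $z\in\mathcal Z_b$, write
$$\Phi_{z,n}=\tilde\Phi_{z,n}+A_{z,n},\qquad \tilde\Phi_{z,n}\in V_{b,n},\quad A_{z,n}\perp V_{b,n}.$$
Then $\tilde\Phi_{z,n}\to\Phi_z$, so these vectors eventually form a basis of $V_{b,n}$. Consequently,
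$$\mathbb E_P[e_n(Y)\mid X=x]=\sum_z\tilde\pi_{z,n}(x)E_n(\beta_z^\top x)\tilde\Phi_{z,n},$$
where $\tilde\pi_{z,n}\to\pi_z$ uniformly.

Put $t_n=\sum_z(|\beta_{z,n}-\beta_z|+|A_{z,n}|)$. We may assume that $(\beta_{z,n}-\beta_z)/t_n\to\delta_z$ and $A_{z,n}/t_n\to A_z$. Then $A_z\perp V_{\beta_z}$ and
$$\sum_z(|\delta_z|+|A_z|)=1. \tag{S2}$$

Since $u_{z,n}\wedge\Omega_n=0$, we may subtract $\sum_z\tilde\pi_{z,n}u_{z,n}$ from the conditional mean in (S1). Divide by $-t_n$. The resulting vector is bounded by $C(1+|x|)$ and converges to
$$w(x)=\sum_z\pi_z(x)E(\beta_z^\top x)\big\{i(\delta_z^\top x)\mathsf S\Phi_z+A_z\big\},\qquad \mathsf S=\operatorname{diag}(s_l).$$
We have $D_n/t_n\to0$, and $(1+|x|)\chi(x)$ is bounded. Dominated convergence shows that the Fourier transform of $(w\wedge\Omega)\chi\,dP_X$ vanishes. Thus $w\wedge\Omega=0$ almost everywhere.

**Step 5: The limiting direction is zero.** We first prove the following claim.

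> For any set $I$ of at most $J$ frequencies, the restrictions of $u_1(x),\dots,u_K(x)$ to $I^c$ are independent for $\mu$-almost every $x$.

Otherwise there is a measurable $c(x)$, not almost everywhere zero, with $\sum_zc_z(x)u_z(x)=0$ on $I^c$. By Lemma S1, each class sum $\sum_{z\in\mathcal Z_b}c_z(x)\Phi_z$ vanishes outside $I$ and $J$ further frequencies. Property (F1) then gives $c=0$, a contradiction.

The claim with $I=\emptyset$ shows that $w(x)=\sum_zc_z(x)u_z(x)$ for some measurable $c$. Apply Lemma S1 to this identity, which has at most $3K$ terms. We obtain a set $I$ with $|I|\le J$ such that, on $I^c$ and for each $b$,
$$\sum_{z\in\mathcal Z_b}\pi_z(x)\big\{i(\delta_z^\top x)\mathsf S\Phi_z+A_z\big\}\in V_b|_{I^c}\qquad\mu\text{-almost everywhere}.$$
Pass to the quotient by $V_b|_{I^c}$ and use the independence of the $\pi_z$ and $x_j\pi_z$. This shows that the restrictions of $\delta_{z,j}\mathsf S\Phi_z$ and of $A_z$ belong to $V_b|_{I^c}$. By (F1), every $\delta_z$ is zero.

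Choose $v_z\in V_{\beta_z}$ such that $A_z-v_z$ vanishes on $I^c$. The vector
$$\sum_z\pi_z(x)E(\beta_z^\top x)(A_z-v_z)$$
lies in the span of the $u_z(x)$ and vanishes on $I^c$. By the claim, it is zero. Applying (F2) to each coordinate gives $A_z=v_z$. Since $A_z\perp V_{\beta_z}$, we get $A_z=0$. This contradicts (S2) and proves (3).

**Step 6: The estimator.** Proposition 1 gives $\Pr(\hat K=K)\to1$. On this event,
$$D(P,\hat Q)\le2D(P_n,P)+1/n=O_p(n^{-1/2}),$$
and (3) applies. $\square$

### S2.4 Proof of Theorem 3

Let $T$ be the criterion (4) with $P$ in place of $P_n$. Put
$$V=\operatorname{span}\{\varphi_z\},\qquad \Phi c=\sum_zc_z\varphi_z,\qquad v(x)=\Phi\pi(x).$$
Writing $t=f-g$, we have $\mathbb E[e(Y-g(X))\mid X=x]=e^{ist(x)}v(x)$. In particular, $T(f,V)=0$.

**Step 1: Stochastic error.** We show that $\sup_{g,W}|T_n-T|=O_p(\epsilon_n)$. Projections are contractions, so it suffices to bound
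$$h^{-d}\big\|(P_n-P)[q\mathbf 1_B\,e(Y-g(X))]\big\|$$
uniformly in $B$, $q$ and $g$.

By Chernoff's bound, $\max_BP_n(B)\le Ch^d$ with probability tending to one. Also, $\|e(y)-e(y')\|\le|y-y'|$. On each cube we may therefore replace $g$ by its Taylor polynomial, and then by a member of a $1/n$-net of size $n^C$. The cost is $O(h^a+1/n)$. Each $q$ is a bounded linear combination of finitely many monomials rescaled to $B$.

We use the Hilbert-space Bernstein inequality (Pinelis, 1994). For independent copies of a random vector $\Xi$ with $\|\Xi\|\le1$ and $\mathbb E\|\Xi\|^2\le\sigma^2$, it states that
$$\Pr\{\|(P_n-P)\Xi\|>u\}\le2\exp\{-cnu^2/(\sigma^2+u)\}.$$
Here $\sigma^2=Ch^d$. A union bound gives the order $h^a+\sqrt{\log n/(nh^d)}\asymp\epsilon_n$, uniformly in $f$.

**Step 2: A deterministic inequality.** We claim that there are $c,C>0$ such that, for all $f,g\in\mathcal H$,
$$h\le c,\quad\dim W\le K,\quad T(g,W)\le c\quad\Longrightarrow\quad\dim W=K,\quad\|f-g\|_\infty\le C\{T(g,W)+h^a\}. \tag{S3}$$
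Suppose this fails along a sequence with $h_j\to0$ and $\tau_j=T(g_j,W_j)+h_j^a\to0$. Write $t_j=f_j-g_j$. By the Arzelà–Ascoli theorem, we may assume that $t_j\to t$ uniformly, with $t(0)=0$.

Take $q=1$ on the cube containing $x$. Continuity and the lower bound on the density give
$$\Pi_{W_j}^\perp e^{ist(x)}v(x)\to0\quad\text{for every }x.$$
The functions $e^{ist(x)}v(x)$ therefore span a space of dimension at most $K$. By Lemma S2, $t$ takes values in a discrete set, so $t\equiv0$.

The $v(x)$ span $V$, so $\Pi_{W_j}^\perp\to0$ on $V$. It follows that $\dim W_j=K$ eventually and that $\Pi_{W_j}^\perp\to\Pi_V^\perp$ in operator norm. The failure of (S3) must then mean that $\rho_j=\|t_j\|_\infty$ satisfies $\tau_j/\rho_j\to0$. We also know that $\rho_j\to0$.

**Step 3: Linearization.** The maps $\Gamma_j=\Pi_{W_j}^\perp\,is\,\Phi$ converge to $\Pi_V^\perp\,is\,\Phi$, which is injective by Assumption 2. They therefore have uniformly bounded left inverses $\Gamma_j^+$. Define the $K\times K$ matrix $G_j=\Gamma_j^+\Pi_{W_j}^\perp\Phi$.

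In $\mathbb L$ we have $e^{ist}v=v+ist\,v+O(t^2)$. Hence, uniformly in $B$ and $q$,
$$\Big|h_j^{-d}\int_Bq(x)\{t_j(x)I+G_j\}\pi(x)\,dP_X\Big|\le C(\tau_j+\rho_j^2). \tag{S4}$$
Put $\lambda_j=\rho_j+\|G_j\|$, so that the right side is $o(\lambda_j)$. We may assume that $G_j/\lambda_j\to G$. Define
$$u_j=t_j/\lambda_j,\qquad u(x)=-\mathbf 1^\top G\pi(x).$$
The function $u$ is continuous. Summing the coordinates in (S4) and using $\mathbf 1^\top\pi=1$ gives
$$h_j^{-d}\int_Bq\,(u_j-u)\,dP_X\to0\quad\text{uniformly in }B\text{ and }q.$$

Since $h_j^a/\lambda_j\to0$, on each cube $u_j-u$ is within $o(1)$ of a polynomial $p_B$ of degree at most $m$, uniformly over cubes. Take $q$ to be the normalized real or imaginary part of $p_B$. The lower bound on the density and the equivalence of norms on polynomials give $\max_B\sup_B|p_B|\to0$. Thus $u_j\to u$ uniformly. In particular, $u(0)=0$ and $\|u\|_\infty+\|G\|=1$.

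Taking $q=1$ in (S4) now gives
$$\{u(x)I+G\}\pi(x)=0\quad\text{for all }x.$$
So $-u(x)$ is an eigenvalue of $G$. A continuous function on $[0,1]^d$ with finitely many values is constant, so $u\equiv0$. Then $G\pi(x)=0$ for all $x$, and independence of the $\pi_z$ gives $G=0$. This contradiction proves (S3).

**Step 4: The estimator.** By Step 1, $T_n(f,V)=O_p(\epsilon_n)$. By (S3), $T>c$ whenever $\dim W<K$. Hence $\Pr(\tilde K=K)\to1$. On this event $T(\hat f,\hat W)=O_p(\epsilon_n)$, and (S3) completes the proof. $\square$

### S2.5 Proof of Theorem 4

**Upper bound.** Put $L=K^2+1$ and $N=KL$. Let $P\in\mathcal P(K,M)$. Let $Q$ have at most $K$ groups and a common slope $\beta'$ with $|\beta'|\le M$. Write $\delta=\beta-\beta'$ and $D=D(P,Q)$. We prove that
$$|\delta|^{2N}\le C\sqrt D. \tag{S5}$$
The estimator satisfies $D(P,\hat Q)\le2D(P_n,P)+1/n$, so (S5) and Jensen's inequality give the upper bound. By Theorem 1, we may assume $D>0$. If necessary, pad both representations to $K$ groups with groups of zero mass and $\varphi_z\equiv1$.

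*A polynomial system.* Let $\theta_0=\min\{1/(2LM),1/(4M^2)\}$, and let $\eta$ be as in Lemma S4. By averaging, there is $\theta\in[\theta_0/2,\theta_0]$ such that $\eta(l\theta)\le CD$ for all $l\in[L]$. The moment bound on $U$ gives $\operatorname{Re}\varphi_z(l\theta)\ge1/2$.

For $\kappa\in\mathbb C^{2K}$, define
$$v_l(\kappa)=\sum_z\varphi_z(l\theta)\kappa_z,\qquad v_l'(\kappa)=\sum_z\varphi_z'(l\theta)\kappa_{K+z}.$$
Let $G(\omega)$ be the $L\times2K$ matrix with $(G(\omega)\kappa)_l=\omega^lv_l(\kappa)-v_l'(\kappa)$. Let $\nu$ be the vector of the $2K$ measures $\pi_z\,dP_X$ and $\pi_z'\,dQ_X$. Put $\omega(x)=e^{i\theta\delta^\top x}$. For integers $|k|\le N$, Lemma S4 gives
$$\Big|\int\omega(x)^k\chi(x)\,\{G(\omega(x))\nu(dx)\}_l\Big|=\Big|(P-Q)\big[e^{il\theta(Y-\beta'^\top X)}\omega(X)^k\chi(X)\big]\Big|\le CD. \tag{S6}$$

*An extremal minor.* Every minor of $G$ is a polynomial in $\omega$ of degree at most $N$. Write $\|\cdot\|_1$ for the sum of the absolute values of the coefficients, and put $\lambda=\sqrt D$. Choose row and column sets $\mathcal R$ and $\mathcal J$, of equal size $r\ge0$, to maximize
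$$\|\det G_{\mathcal R,\mathcal J}\|_1/\lambda^r.$$
The empty minor equals one. Let $p=\det G_{\mathcal R,\mathcal J}$, which is a nonzero polynomial, and let $\mathsf A$ be the adjugate of $G_{\mathcal R,\mathcal J}$.

For $j\notin\mathcal J$, let $\kappa^j$ have entry $p$ in position $j$, entries $-\mathsf AG_{\mathcal R,j}$ on $\mathcal J$, and zeros elsewhere. Up to sign, the nonzero entries of $\kappa^j$, $G\kappa^j$ and $\mathsf A$ are minors of orders $r$, $r+1$ and $r-1$. By maximality, their norms are at most $\|p\|_1$, $\lambda\|p\|_1$ and $\|p\|_1/\lambda$, respectively. Direct substitution shows that for every vector $\kappa$,
$$p\,\kappa=\sum_{j\notin\mathcal J}\kappa_j\,\kappa^j+\mathsf A(G\kappa)_{\mathcal R}, \tag{S7}$$
where the last term is placed in the coordinates $\mathcal J$.

There are numbers $c_j\in[-1,1]$ such that $\kappa^*=\sum_jc_j\kappa^j$ satisfies
$$\|v_l(\kappa^*)\|_1\ge c\max_j\|v_l(\kappa^j)\|_1\quad\text{for every }l.$$
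Indeed, choose the $c_j$ independently and uniformly. For each $l$, consider the largest coefficient among the polynomials $v_l(\kappa^j)$. The corresponding coefficient of $v_l(\kappa^*)$ is less than $1/(2L)$ times as large with probability at most $1/(2L)$. A union bound gives the assertion.

Apply Lemma S5 to the polynomials $v_l(\kappa^*)$ and $v_l'(\kappa^*)$. It gives one index $l$ such that
$$\|v_l(\kappa^j)\|_1\le C\lambda\|p\|_1\quad\text{for all }j\notin\mathcal J.$$
If $\mathcal J$ contains all the columns, any $l$ will do.

*Integration.* In (S7), take $\omega=\omega(x)$ and $\kappa=\nu(dx)$. Apply $v_l$, multiply by $\overline{p(\omega(x))}\chi(x)$, and integrate. The first term on the right is at most $C\lambda\|p\|_1^2$. By (S6), the second is at most $C(D/\lambda)\|p\|_1^2$. Taking real parts on the left gives
$$\frac12\int|p(\omega(x))|^2\chi(x)\,dP_X\le C\sqrt D\,\|p\|_1^2. \tag{S8}$$

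Let $\varrho_1,\varrho_2,\dots$ be the roots of $p$. Factoring $p$ shows that, for $|\omega|=1$,
$$|p(\omega)|\ge3^{-N}\|p\|_1\min\{1,\min_k|\omega-\varrho_k|\}^N.$$
With probability at least $1/2$, we have $|X|\le2M$ and hence $|\theta\delta^\top X|\le1$. The density of $\delta^\top X/|\delta|$ is bounded by $M$. For a small constant $c$, it follows that with probability at least $1/4$ we have both $|X|\le2M$ and $\min_k|\omega(X)-\varrho_k|\ge c|\delta|$. The left side of (S8) is therefore at least $c|\delta|^{2N}\|p\|_1^2$. This proves (S5).

**Lower bound.** Let $X$ be uniform on $[0,1]^d$, and let $0<\delta\le1/(4K+2)$ now be a scalar. For $k\in[K]$, put
$$t_{2k-1}=4k\delta,\qquad t_{2k}=(4k+1+x_1)\delta.$$
These points are strictly increasing. The divided-difference weights $1/\prod_{l\ne j}(t_j-t_l)$ alternate in sign and annihilate polynomials of degree at most $2K-2$. After normalization, their absolute values define one probability measure on the odd points and one on the even points. The two measures share their first $2K-2$ moments.

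Draw $Y$ given $X=x$ from one of these measures, and add independent $N(0,1)$ noise. This gives two members of $\mathcal P(K,M)$, with slopes $0$ and $(\delta,0,\dots,0)^\top$.

For each $x$, translate both measures so that the first has mean zero. Denote their moments by $m_j$ and $m_j'$, which are at most $\{(4K+2)\delta\}^j$ in absolute value. By Jensen's inequality, the first mixture density is at least $e^{-1/2}$ times the standard normal density. The Hermite expansion then bounds the chi-squared divergence by
$$e^{1/2}\sum_{j\ge2K-1}\frac{(m_j-m_j')^2}{j!}\le C\delta^{4K-2}.$$
Take $\delta=cn^{-1/(4K-2)}$. The two $n$-sample laws are then within total variation distance $1/2$, and Le Cam's two-point bound applies. $\square$

## S3 Proofs for Results in Section 4

### S3.1 Proof of Proposition 2

(i) Let $q$ be the density of $(X,Y-b^\top X)$. Let $q_j$ equal the infimum of $q$ on each dyadic cube of side $2^{-j}$. By continuity, $q_j\uparrow q$. Each increment $q_j-q_{j-1}$ is nonnegative and constant on dyadic cubes. Thus $q$ is a countable mixture of uniform laws on cubes, and each of these is a product law.

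(ii) Some group $z$ gives positive mass to a hyperplane $\{v^\top x=t\}$ with $v\ne0$. Make this part of the group a new group, with slope $\beta_z+v$ and error law $F_z$ shifted by $-t$. The law $P$ is unchanged, but the law of $\beta_Z$ has changed. $\square$

### S3.2 Proof of Proposition 3

Two distinct curves of the stated kind have a nonconstant analytic difference. Its level sets have Lebesgue measure zero. The proof of Theorem 1(i) therefore applies with the distinct curves in place of the functions $b^\top x$. $\square$

### S3.3 Proof of Corollary 1

If $P'$ is the sampling law, then $D(P',P)\le2\varepsilon$. Hence
$$D(P,\hat Q)\le4\varepsilon+2D(P_n,P')+1/n.$$
Apply (3). $\square$

## S4 Technical Foundations

**Lemma S1 (Separation).** *Let $\mu$ be a probability measure. Let $g_1,\dots,g_r$ be real measurable functions whose pairwise differences have no atoms under $\mu$. Let $\mathcal S\subset\mathbb R$ be countable, and let*
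$$H_j(s,x)=\sum_kc_{jk}(x)\,\phi_{jk}(s),$$
*with at most $N$ terms in total, where the $c_{jk}$ are measurable and the $\phi_{jk}$ are arbitrary. Suppose that for every $s\in\mathcal S$,*
$$\sum_je^{isg_j(x)}H_j(s,x)=0\qquad\mu\text{-almost everywhere}.$$
*Let $I$ be the set of $s\in\mathcal S$ for which some $H_j(s,\cdot)$ is not almost everywhere zero. Then $I$ has no finite accumulation point. If $|g_j|\le\Lambda$ almost everywhere for all $j$, then $|I\cap[-S,S]|\le J(N,\Lambda,S)$, a number depending only on $N$, $\Lambda$ and $S$.*

*Proof.* Rewrite each $H_j$ so that $c_{j1},\dots,c_{jn_j}$ are linearly independent modulo $\mu$. Put $N'=\sum_jn_j$. If $N'=0$, there is nothing to prove.

Otherwise draw $X_1,\dots,X_{N'}$ independently from $\mu$. Let $\Delta(s)$ be the determinant of the matrix with entry $c_{jk}(X_l)e^{isg_j(X_l)}$ in row $l$ and column $(j,k)$. Laplace expansion gives
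$$\Delta(s)=\sum_\sigma\pm\prod_j\det\big[c_{jk}(X_l)\big]_{l\in\sigma^{-1}(j),\,k\le n_j}\ \exp\Big\{is\sum_lg_{\sigma(l)}(X_l)\Big\},$$
where $\sigma$ ranges over the assignments of $n_j$ rows to each $j$.

For two different assignments, the difference between the exponents is a sum of independent variables, at least one of which has no atoms. The exponents are therefore distinct almost surely. For a fixed assignment, the block determinants are independent. Each is nonzero with positive probability, because $(c_{jk}(X))_k$ is not almost surely contained in a proper subspace.

We can thus fix sample points for which $\Delta\not\equiv0$ and at which the assumed identity holds for all $s\in\mathcal S$. The vector $(\phi_{jk}(s))$ lies in the kernel of the matrix. It vanishes whenever $\Delta(s)\ne0$, so $I$ is contained in the zero set of the entire function $\Delta$.

In the bounded case, $\Delta$ has at most $N!$ frequencies, all in $[-N\Lambda,N\Lambda]$. Its real or imaginary part $u$ is then a nonzero solution of a monic linear differential equation of order $q\le2N!$, with coefficients bounded in terms of $N$ and $\Lambda$. If $u$ has $q$ zeros in an interval of length $\ell$, Rolle's theorem gives $\sup|u^{(k)}|\le\ell^{q-k}\sup|u^{(q)}|$ on that interval for every $k<q$. The equation forces $u=0$ when $\ell$ is below a constant depending only on $N$ and $\Lambda$. This bounds the number of zeros in $[-S,S]$. $\square$

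**Lemma S2 (Shifts).** *Let $V$ and $W$ be finite-dimensional spaces of continuous functions on $\mathbb R$. The set of $t\in\mathbb R$ for which $e^{ist}V\cap W\ne\{0\}$ has no finite accumulation point.*

*Proof.* Let $v=(v_1,\dots,v_k)$ and $w=(w_1,\dots,w_l)$ be bases. Choose $s_1,\dots,s_{k+l}$ so that
$$\det[v(s_j)]_{j\le k}\ne0,\qquad\det[w(s_j)]_{j>k}\ne0,$$
and all subset sums of the $s_j$ are distinct. This is possible because the first two conditions define a nonempty open set. By Laplace expansion, the determinant with rows $(e^{is_jt}v(s_j),w(s_j))$ is a nonzero exponential sum in $t$. It vanishes at every $t$ in the stated set. $\square$

**Lemma S3 (Compactness).** *Suppose Assumption 1(a) holds and $D(P,Q_n)\to0$. Fix linear representations of the $Q_n$ with at most $k$ groups. Along a subsequence, the group probabilities converge. For each group with a positive limiting probability, the slope, the error law and the covariate law converge. The limits form a linear representation of $P$.*

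*Proof.* Along a subsequence, the characteristic functions converge almost everywhere, which implies $Q_n\Rightarrow P$. Pass to a further subsequence along which the group probabilities converge.

Fix a group whose limiting probability $w$ is positive, and let $(X_n,Y_n)$ have its law. These laws are tight. Any subsequential limit $(X_\infty,Y_\infty)$ has law at most $P/w$, so $X_\infty$ gives no mass to hyperplanes. Write $Y_n=\beta_n^\top X_n+U_n$, where $U_n$ is independent of $X_n$.

Suppose that $|\beta_n|\to\infty$ and $\beta_n/|\beta_n|\to v$ along a subsequence. Then
$$(X_n,U_n/|\beta_n|)\Rightarrow(X_\infty,-v^\top X_\infty).$$
Weak limits preserve independence, so $v^\top X_\infty$ is constant. This is a contradiction.

We may therefore assume that $\beta_n\to\beta$. Then $(X_n,U_n)\Rightarrow(X_\infty,Y_\infty-\beta^\top X_\infty)$, and the two coordinates of the limit are independent. Summing over the groups proves the lemma. $\square$

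**Lemma S4 (Test functions).** *There is a strictly positive Schwartz function $\chi$ on $\mathbb R^d$ with the following property. For laws $P$ and $Q$, put $\eta(s)=\|(\psi_P-\psi_Q)(\cdot,s)\|_{L^2(\gamma_d)}$. Then $\int\eta^2\,d\gamma_1=D(P,Q)^2$, and for $|\zeta|\le R$,*
$$\big|(P-Q)[e^{i(\zeta^\top X+sY)}\chi(X)]\big|\le C(R,d)\,\eta(s).$$

*Proof.* Let $k\ne0$ have a smooth, compactly supported Fourier transform, and put $\chi=|k|^2*|k|^2$. Since $k$ is analytic, $|k|^2$ is positive almost everywhere, so $\chi>0$. Moreover, $\chi(x)=\int e^{i\xi^\top x}\hat\chi(\xi)\,d\xi$ with $\hat\chi$ bounded and compactly supported. The quantity to be bounded is the absolute value of
$$\int(\psi_P-\psi_Q)(\zeta+\xi,s)\,\hat\chi(\xi)\,d\xi.$$
Apply the Cauchy–Schwarz inequality. $\square$

**Lemma S5 (Dominant degrees).** *Let $L=K^2+1$. Let $(v_l)_{l\in[L]}$ and $(v_l')_{l\in[L]}$ be polynomials in $\omega$ of degree at most $N$, where $N\ge1$. Suppose each family spans a space of dimension at most $K$. Then*
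$$\min_l\|v_l\|_1\le C(K,N)\max_l\|\omega^lv_l-v_l'\|_1.$$

*Proof.* Let $\varepsilon$ be the maximum on the right. We may assume that every $v_l$ is nonzero. Say that $u=\sum_ku_k\omega^k$ has *dominant degree* $k$ at radius $R$, with margin $A$, if
$$|u_k|R^k>A\sum_{j\ne k}|u_j|R^j.$$
At a fixed radius, polynomials with distinct dominant degrees and margin one are linearly independent. This is because the corresponding scaled coefficient submatrix is strictly diagonally dominant.

If $v_l$ has no dominant degree with margin three at radius $R$, then two of its nonzero terms are within a factor $3N$ of each other. For a given pair of terms, this happens for at most one of the radii
$$R=(10N^2)^j,\qquad j=0,\dots,LN^2.$$
There are at most $LN^2$ pairs in total. So at one of these radii every $v_l$ has a dominant degree $k_l$ with margin three.

At this radius, the dominant term of $\omega^lv_l$ has size $\tau_l\ge\frac34\|v_l\|_1$, and its other terms sum to less than $\tau_l/3$. The terms of $\omega^lv_l-v_l'$ sum to at most $\varepsilon R^{N+L}$.

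Suppose that $\min_l\|v_l\|_1>6\varepsilon R^{N+L}$. The last sum is then less than $\tau_l/4$, so $v_l'$ has dominant degree $k_l+l$ with margin one. By the dimension bounds, $k_l$ and $k_l+l$ each take at most $K$ values. Their difference $l$ takes at most $K^2$ values, contradicting $L=K^2+1$. Since $R$ is bounded in terms of $K$ and $N$, the lemma follows. $\square$
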